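# Why Can Mean-Field Approximation Need Exponentially Many Agents? A Two-State Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field games are a standard proxy for symmetric games with many agents. Yardim, Goldman and He showed that this proxy can fail under Lipschitz dynamics and rewards: over horizon $H$, the unique mean-field equilibrium can have exploitability $\Omega(H)$ in the $N$-player game unless $N\ge\Omega(2^H)$. We give a short, self-contained proof of their theorem. Our game has two states, and its analysis is a recursion for two moments, with no tail bounds or hitting times. The same recursion proves their stationary lower bound with a stronger exponent, using one game for all $N$ and all discount factors. We also shorten their three PPAD-hardness reductions.

## 1 Introduction

Multi-agent reinforcement learning becomes harder as the population grows. Mean-field games (MFG), introduced by Lasry and Lions [9] and Huang, Malhamé and Caines [8], replace the random empirical distribution of $N$ symmetric agents by a deterministic limit. One solves the limiting game and gives its policy to every agent. The error is measured by *exploitability*, the most that one agent can gain by deviating.

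The main approximation theorem of Yardim, Goldman and He [14] says that making this error small may require exponentially many agents. Their proof follows the population in detail, from its first fluctuation until it is absorbed. We ask two questions:

- *How much must be known about the population to prove the lower bound?* Do two moments suffice?
- *How small can the counterexample be?* Do two states suffice?

Both answers are yes.

### 1.1 Related Work

We consider finite-horizon games (FH-MFG) and stationary discounted games (Stat-MFG).

**Existing results on MFG approximation.** Saldi, Başar and Raginsky [13] prove that mean-field equilibria become approximate Nash equilibria as $N\to\infty$. Explicit upper and lower bounds appear in [14], whose proof of the lower bounds is the only one we know. It uses a six-state game with a three-part reward. A binomial anti-concentration lemma supplies an initial fluctuation, and Hoeffding's inequality carries it through about $\log N$ level sets. An expected absorption time is then estimated, and two policies are compared before and after absorption.

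We keep the mechanism of [14]: a balanced population is unstable under dynamics that no policy can influence. We also borrow their two devices for stationary uniqueness, which are to reverse the direction of the dynamics and to record actions in the state so that they can be penalized for congestion.

**Existing results on error amplification.** Escape from an unstable point in time of order $\log N$ is well studied for population processes, where comparison with a linearized process is a standard method [1, 4]. Ramponi et al. [11] obtain upper bounds exponential in $H$ for imitation in MFGs with population-dependent dynamics. Motte and Pham [10] obtain upper bounds with a reduced exponent in $N$ for discounted mean-field control. Our estimate at time zero is the classical fourth moment argument for Khintchine's inequality (see [2]), which we reproduce.

### 1.2 Our Contribution

Firstly, we prove the finite-horizon lower bound of [14] in full (Theorem 3.2). Two observations remove most of the work.

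1. One action can be paid the distance between the population and its mean-field value. Exploitability then depends only on the *expectation* of this distance, so absorption is irrelevant.
2. This expectation never decreases, by Jensen's inequality, and it doubles at each step up to a second-moment error. It therefore suffices to follow it while it is small.

Secondly, the same argument strengthens the stationary bound (Theorem 3.4) and extends to every Lipschitz constant $L>1$ (Proposition 3.3). No result of [14] is used in these proofs.

Finally, Section 4 gives short forms of the hardness reductions of [14]. We do not revisit their upper bounds or membership in PPAD.

| Work | MFG type | States | Lipschitz constants of $P,R$ | Exploitability |
|---|---|---|---|---|
| [14] | FH-MFG | 6 | $8,\ 2$ | $\Omega(H)$ unless $N\ge\Omega(2^H)$ |
| [14] | Stat-MFG | 6 | $7,\ 3$ | $\Omega(N^{-\log_2\gamma^{-1}})$ for $\gamma>1/\sqrt2$; game depends on $N$ |
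| **Theorem 3.2** | FH-MFG | 2 | $2,\ 1$ | at least $(H-\log_4N)/64$ |
| **Theorem 3.4** | Stat-MFG | 6 | $2,\ 1$ | $\Omega(N^{-\frac12\log_2\gamma^{-1}})$ for all $\gamma$; one game |

*Table 1: Approximation lower bounds for MFG.*

## 2 Mean-Field Games: Definitions, Solution Concepts

*Notation.* The state and action sets $\mathcal S,\mathcal A$ are finite, and $\Delta_{\mathcal X}$ is the set of distributions on $\mathcal X$. Let $\Pi$ be the set of policies $\pi:\mathcal S\to\Delta_{\mathcal A}$, and $\Pi_H$ the set of sequences $\boldsymbol\pi=(\pi_0,\dots,\pi_{H-1})$ of policies. For $m\in[-1,1]$, let $\rho_m$ be the distribution on $\{-1,1\}$ with mean $m$. Then
$$\|\rho_m-\rho_{m'}\|_1=|m-m'|. \tag{1}$$
Our definitions are those of [14].

**Definition 2.1 (Lipschitz dynamics, rewards).** The class $\mathcal P_L$ consists of kernels $P:\mathcal S\times\mathcal A\times\Delta_{\mathcal S}\to\Delta_{\mathcal S}$ that are $L$-Lipschitz in their last argument for the $\ell_1$ norm. The class $\mathcal R_L$ consists of rewards $R:\mathcal S\times\mathcal A\times\Delta_{\mathcal S}\to[0,1]$ with the same property. The population operator is
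$$\Gamma_P(\mu,\pi)=\sum_{s,a}\mu(s)\pi(a|s)P(s,a,\mu).$$

**Definition 2.2 (FH-MFG).** Given $\mu_0$, a policy $\boldsymbol\pi\in\Pi_H$ induces the flow $\mu_{h+1}=\Gamma_P(\mu_h,\pi_h)$. The value of $\boldsymbol\pi'$ against this flow is $\mathbb E\sum_{h<H}R(s_h,a_h,\mu_h)$, where $s_0\sim\mu_0$, $a_h\sim\pi'_h(s_h)$ and $s_{h+1}\sim P(s_h,a_h,\mu_h)$. The exploitability $\mathcal E^H(\boldsymbol\pi)$ is the largest such value minus the value of $\boldsymbol\pi$. If it is zero, $\boldsymbol\pi$ is a Nash equilibrium (NE).

**Definition 2.3 (Stat-MFG).** For $\gamma\in(0,1)$, let $V^\gamma(\mu,\pi)=\mathbb E\sum_{t\ge0}\gamma^tR(s_t,a_t,\mu)$, where $s_0\sim\mu$, $a_t\sim\pi(s_t)$ and $s_{t+1}\sim P(s_t,a_t,\mu)$. A pair $(\mu^*,\pi^*)$ is a NE if $\mu^*=\Gamma_P(\mu^*,\pi^*)$ (*stability*) and $\pi^*$ maximizes $V^\gamma(\mu^*,\cdot)$ (*optimality*).

**Definition 2.4 ($N$-player games).** The agents start at independent states with law $\mu_0$, or $\mu^*$ in the stationary case. Let $\widehat\mu_h$ be their empirical state distribution at time $h$. Agent $j$ draws $a_h^j$ from its own policy, earns $R(s_h^j,a_h^j,\widehat\mu_h)$, and draws its next state from $P(s_h^j,a_h^j,\widehat\mu_h)$. These draws are conditionally independent across agents.

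When everyone uses $\boldsymbol\pi$, the exploitability $\mathcal E_i^{H,N}(\boldsymbol\pi)$ is the largest increase in expected total reward that agent $i$ can obtain by switching alone to a policy in $\Pi_H$. We define $\mathcal E_i^{\gamma,N}(\mu^*,\pi)$ in the same way, with discounted rewards and deviations in $\Pi$.

## 3 Approximation Properties of MFG

We first prove one estimate on averages of random signs, and then derive both lower bounds from it.

### 3.1 Population Divergence

On $[-1,1]$, define
$$f(m)=m(|m|-2),\qquad\text{so that}\qquad |f(m)|=2|m|-m^2\le1.$$
Since $f'(m)=2|m|-2$, the map $f$ is 2-Lipschitz. Its only fixed point is $0$.

Let $M_0$ be the average of $N$ independent uniform signs. Given the past, let $M_{h+1}$ be the average of $N$ independent signs with law $\rho_{f(M_h)}$. Put $T=\lfloor\log_4N\rfloor$.

**Lemma 3.1.** *For all $N\ge1$ and $h\ge0$,*
$$\mathbb E|M_h|\ge\frac1{2\sqrt N}\qquad\text{and}\qquad \mathbb E|M_h|\ge\min\Big\{\frac{2^h}{4\sqrt N},\ \frac1{32}\Big\}.$$
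*In particular, $\mathbb E|M_h|\ge1/32$ for $h\ge T$.*

*Proof.* Write $u_h=\mathbb E|M_h|$, $v_h=\mathbb EM_h^2$ and $r_h=2^h/\sqrt N$. The variable $Z=\sqrt N M_0$ has $\mathbb EZ^2=1$ and $\mathbb EZ^4=3-2/N$. Hölder's inequality gives $1\le(\mathbb E|Z|)^{2/3}(\mathbb EZ^4)^{1/3}$, so $u_0\ge r_0/\sqrt3\ge r_0/2$.

Given $M_h$, the variable $M_{h+1}$ has mean $f(M_h)$ and variance at most $1/N$. Jensen's inequality and $|f(m)|\le2|m|$ therefore give
$$u_{h+1}\ge2u_h-v_h,\qquad v_{h+1}\le4v_h+\frac1N. \tag{2}$$
As $v_h\le u_h$, the sequence $u_h$ is nondecreasing, which proves the first bound. Also $v_h\le(1+4+\dots+4^h)/N\le2r_h^2$. By induction,
$$u_h\ge\frac{r_h}2-r_h^2,$$
because $2(r_h/2-r_h^2)-2r_h^2=r_{h+1}/2-r_{h+1}^2$.

If $r_h\le1/4$, this gives $u_h\ge r_h/4$. Otherwise, let $k\le h$ be the first index with $r_k>1/8$. Either $k=0$ or $r_k\le1/4$, and in both cases $u_h\ge u_k\ge r_k/4>1/32$. The last assertion follows from $r_T>1/2$. ∎

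### 3.2 Approximation Analysis of FH-MFG

**Theorem 3.2 (Finite-horizon lower bound).** *There is a game with two states, two actions, $P\in\mathcal P_2$, $R\in\mathcal R_1$ and an initial distribution $\mu_0$ such that the following hold for all $H,N\ge1$.*

1. *The FH-MFG has exactly one NE $\boldsymbol\pi^*$.*
2. *If $(\mu_h^*)$ is its flow, then for $0\le h<H$ the $N$-player game satisfies*
$$\mathbb E\|\widehat\mu_h-\mu_h^*\|_1\ge\frac1{32}\min\Big\{1,\frac{2^h}{\sqrt N}\Big\}.$$
3. *Every agent $i$ has $\mathcal E_i^{H,N}(\boldsymbol\pi^*)\ge(H-\log_4N)/64$. In particular, either $N>2^H$ or $\mathcal E_i^{H,N}(\boldsymbol\pi^*)\ge H/128$.*

*Proof.* **Defining the FH-MFG.** Take $\mathcal S=\{-1,1\}$, $\mathcal A=\{0,1\}$ and $\mu_0=\rho_0$. Let $m(\mu)$ be the mean of $\mu$, and set
$$P(s,a,\mu)=\rho_{f(m(\mu))},\qquad R(s,0,\mu)=\frac1{64},\qquad R(s,1,\mu)=|m(\mu)|.$$
Thus action 0 is safe, and action 1 bets on an imbalance. By (1), $P\in\mathcal P_2$ and $R\in\mathcal R_1$.

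**Step 1: Solution of the FH-MFG.** Since $f(0)=0$, every policy induces the constant flow $\rho_0$. Against this flow, action 0 pays $1/64$ and action 1 pays nothing. Actions do not affect transitions, and both states always have positive probability. Hence the unique NE plays 0 at every state and time.

**Step 2: Population divergence.** Under every policy profile, $m(\widehat\mu_h)$ evolves as the chain $M_h$. By (1), $\mathbb E\|\widehat\mu_h-\rho_0\|_1=\mathbb E|M_h|$, and Lemma 3.1 gives item 2.

**Step 3: Bounding exploitability.** Let agent $i$ play 0 before time $T$ and 1 from time $T$ on. By Lemma 3.1, its gain is
$$\sum_{T\le h<H}\Big(\mathbb E|M_h|-\frac1{64}\Big)\ge\frac{H-T}{64}\ge\frac{H-\log_4N}{64}.$$
If $N\le2^H$, then $\log_4N\le H/2$, and the gain is at least $H/128$. ∎

Since $\mathcal P_2\subset\mathcal P_8$ and $\mathcal R_1\subset\mathcal R_2$, this proves all three items of the theorem "Approximation lower bound for $N$-FH-SAG" in [14].

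*A remark.* Item 2 is printed in [14] with $2^H$ in place of $2^h$. This is a misprint: the proof there gives growth in $h$, and no game satisfies the printed form. Indeed, if $P\in\mathcal P_K$, then $\Gamma_P(\cdot,\pi)$ is $(K+1)$-Lipschitz, and each round of sampling adds an expected error of at most $\sqrt{|\mathcal S|/N}$. The expected deviation at $h=1$ is thus at most $(K+2)\sqrt{|\mathcal S|/N}$, however large $H$ is.

It is remarked without proof in [14] that a more complicated example with $P\in\mathcal P_L$ requires $\Omega((L-\epsilon)^H)$ agents. Two states already give more.

**Proposition 3.3.** *For each $L>1$ there are $c_L>0$ and a two-state, two-action game with $P\in\mathcal P_L$ and $R\in\mathcal R_1$ such that, for all $H,N,i$, the NE $\boldsymbol\pi^*$ is unique and*
$$\mathcal E_i^{H,N}(\boldsymbol\pi^*)\ge c_L\,(H-\log_{L^2}N).$$

The proof, in Appendix A, changes only $f$ and the constants. For any fixed $1<B<L^2$, the exploitability is therefore $\Omega(H)$ whenever $N\le B^H$. In this game $\Gamma_P$ has Lipschitz constant $L$, so the base $L^2$ matches the upper bound $O(H^2L^H/\sqrt N)$ of [14].

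### 3.3 Approximation Analysis of Stat-MFG

A stationary deviation cannot wait until time $T$. We therefore make the safe reward vanish at equilibrium, and add a second coordinate to keep the equilibrium unique.

**Theorem 3.4 (Stationary lower bound).** *There is a game with six states, two actions, $P\in\mathcal P_2$ and $R\in\mathcal R_1$ such that the following hold for all $\gamma\in(0,1)$.*

1. *The Stat-MFG has exactly one NE $(\mu^*,\pi^*)$.*
2. *For every $N\ge1$ and every agent $i$,*
$$\mathcal E_i^{\gamma,N}(\mu^*,\pi^*)\ge\frac{N^{-\frac12\log_2\gamma^{-1}}}{64(1-\gamma)}.$$

*Proof.* **Defining the Stat-MFG.** Take $\mathcal S=\{-1,1\}\times\{-1,0,1\}$ and $\mathcal A=\{0,1\}$. Let $m(\mu)$ and $q(\mu)$ be the means of the first and second coordinates. Both are 1-Lipschitz in $\mu$. Let $\nu_0$ be uniform on $\{-1,0,1\}$ and let $\nu_1$ be the point mass at 1. Set
$$P(s,a,\mu)=\rho_{f(m(\mu))}\otimes\nu_a,\qquad R(s,0,\mu)=\frac{|q(\mu)|}4,\qquad R(s,1,\mu)=|m(\mu)|.$$
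Then $P\in\mathcal P_2$ and $R\in\mathcal R_1$.

**Step 1: Solution of the Stat-MFG.** Let $(\mu^*,\pi^*)$ be a NE, and put $p=\sum_s\mu^*(s)\pi^*(1|s)$. Stability says that
$$\mu^*=\rho_{f(m(\mu^*))}\otimes\big((1-p)\nu_0+p\nu_1\big).$$
Thus $m(\mu^*)$ is a fixed point of $f$, so it is zero, and $q(\mu^*)=p$. The policy $\pi^*$ earns $(1-p)p/4$ per step in expectation, while always playing 0 earns $p/4$. Optimality forces $p=0$. Hence $\mu^*$ is uniform and $\pi^*$ plays 0 at all six states. Conversely, this pair is stable, and it is optimal because all rewards vanish at $\mu^*$.

**Step 2: Bounding exploitability.** Under every policy profile, $m(\widehat\mu_t)$ again evolves as $M_t$. An agent who always plays 1 therefore earns $\mathbb E|M_t|$ in expectation at time $t$.

If everyone follows $\pi^*$, the second coordinates at time $t$ are independent with law $\nu_0$, so $\mathbb E\,q(\widehat\mu_t)^2\le1/N$. Each agent's expected reward is then at most $1/(4\sqrt N)\le\frac12\mathbb E|M_t|$. By Lemma 3.1, deviating gains at least
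$$\frac12\sum_{t\ge0}\gamma^t\,\mathbb E|M_t|\ge\frac{\gamma^T}{64(1-\gamma)}.$$
Finally, $\gamma^T\ge\gamma^{\log_4N}=N^{-\frac12\log_2\gamma^{-1}}$. ∎

This implies the bound $\Omega(N^{-\log_2\gamma^{-1}})$ of [14]. It also shows that the rate $O(1/\sqrt N)$ can fail for every $\gamma>1/2$.

## 4 Computational Tractability of MFG

The kernel of Theorem 3.2 ignores the state and action, which lets us prescribe $\Gamma_P$ freely. This freedom also helps in hardness proofs. Following [14], call $P$ or $R$ *simple* if it is Lipschitz and is built from the coordinates of $\mu$ by arithmetic operations, $\max$ and $\min$. The three problems of [14] are as follows.

- **$\varepsilon$-StatDist:** given a simple $P$ and a policy $\pi$, find $\mu$ with $\|\Gamma_P(\mu,\pi)-\mu\|_\infty\le\varepsilon/|\mathcal S|$.
- **$(\varepsilon,2)$-FH-Nash:** given $\mu_0$, a simple $R$ and a population-independent $P$, find a policy with exploitability at most $\varepsilon/|\mathcal S|$ for $H=2$.
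- **2-FH-Linear:** the same, with $R$ linear in $\mu$ and the tolerance given as input.

We use two published hardness results. Write $[t]_0^1=\max\{0,\min\{1,t\}\}$.

**Generalized circuits** ([12]; see [6] for this choice of gates). For some constant $\varepsilon>0$, it is PPAD-hard to find $z\in[0,1]^n$ satisfying a given list of gates, with at most one gate per output coordinate $k$. A gate is one of:

- a constant, $|z_k-\zeta|\le\varepsilon$, where $\zeta\in\{0,1\}$;
- a sum, $|z_k-[\alpha z_i+\beta z_j]_0^1|\le\varepsilon$, where $\alpha,\beta\in[-1,1]$;
- a comparison, requiring $z_k\ge1-\varepsilon$ if $z_i\le z_j-\varepsilon$, and $z_k\le\varepsilon$ if $z_i\ge z_j+\varepsilon$.

**Bimatrix games** [3]. Given $\delta>0$ and two payoff matrices with entries in $[0,1]$, it is PPAD-hard to find mixed strategies from which neither player gains more than $\delta$ by deviating.

**Theorem 4.1.** *For the constant $\varepsilon$ above, $\varepsilon$-StatDist and $(\varepsilon^2,2)$-FH-Nash are PPAD-hard. So is 2-FH-Linear.*

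*Proof.* Given a circuit, define $F_k(z)$ to be $\zeta$, $[\alpha z_i+\beta z_j]_0^1$ or $[\frac12+(z_j-z_i)/\varepsilon]_0^1$, according to the gate with output $k$. Put $F_k=0$ if there is no such gate. Every $z\in[0,1]^n$ with $\|F(z)-z\|_\infty\le\varepsilon$ satisfies the circuit. Take $\mathcal S=\{1,\dots,n\}\times\{0,1\}$, and define $z_k(\mu)=[n\mu(k,1)]_0^1$ and $d(\mu)=F(z(\mu))-z(\mu)$.

**StatDist.** Use one action. From any state, choose $k$ uniformly, and move to $(k,1)$ with probability $F_k(z(\mu))$ and to $(k,0)$ otherwise. A solution satisfies $|n\mu(k,1)-F_k(z(\mu))|\le\varepsilon/2$. Clipping $n\mu(k,1)$ to $[0,1]$ cannot increase this error, so $\|d(\mu)\|_\infty\le\varepsilon$.

**FH-Nash.** Start uniformly on the states $(k,0)$. Let action $a\in\{0,1\}$ move $(k,b)$ to $(k,a)$, and set $R((k,b),a,\mu)=(1+b\,d_k(\mu))/2$. Only the reward at time 1 depends on the policy. Write $z=z(\mu_1)$ and $d=d(\mu_1)$, so that $z_k=\pi_0(1|(k,0))$. Since $-z_k\le d_k\le1-z_k$, the exploitability is
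$$\frac1{2n}\sum_k\big(\max\{d_k,0\}-z_kd_k\big)\ge\frac1{2n}\sum_kd_k^2.$$
If it is at most $\varepsilon^2/(2n)$, then $\|d\|_\infty\le\varepsilon$.

**FH-Linear.** By duplicating strategies, assume that the payoff matrices $A,B$ are $K\times K$. Take $\mathcal S=\{1,2\}\times\{1,\dots,K\}$, with initial mass $1/2$ on each of $(1,1)$ and $(2,1)$. Let action $k$ move $(p,j)$ to $(p,k)$. The reward is $\sum_jA_{kj}\mu(2,j)$ at $(1,k)$ and $\sum_jB_{jk}\mu(1,j)$ at $(2,k)$.

Put $\sigma_p=\pi_0(\cdot|(p,1))$, so that $\mu_1(p,\cdot)=\sigma_p/2$. The exploitability is one quarter of the sum of the two players' best deviation gains at $(\sigma_1,\sigma_2)$. Tolerance $\delta/4$ therefore solves the bimatrix instance.

All three constructions and their decodings take polynomial time. ∎

The second reduction applies the addition gadget of [14], which is in the style of [5], to every gate. The third is the reduction of [14], with duplication of strategies replacing its case analysis.

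## 5 Discussion and Conclusion

Both approximation lower bounds follow from the two inequalities in (2). Sampling creates an expected imbalance of order $1/\sqrt N$. The dynamics amplify it to a constant within $\log_4N$ steps, and Jensen's inequality keeps it there. An agent who can bet on the imbalance then profits in every remaining round.

In the finite-horizon example, no agent's action affects any other agent. The failure comes entirely from unstable population dynamics, so even a unique and strict mean-field equilibrium does not prevent it. For broader background on the passage between mean-field and finite-agent models, see [7].

## Appendix A: Lower Bound for General $L$: Proof of Proposition 3.3

**Defining the FH-MFG.** Put
$$\kappa=\frac{L^2}{L^2-1},\qquad C=\frac{\kappa L}{4(L-1)}>\frac14,\qquad c_L=\frac1{32CL}.$$
In the game of Theorem 3.2, replace the safe reward by $c_L$ and replace $f$ by the $L$-Lipschitz map $f(m)=\max\{-1,\min\{1,Lm\}\}$. Since $f(0)=0$, the unique NE still plays 0 everywhere.

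**Step 1: Population divergence.** Define $u_h,v_h$ as in Lemma 3.1 for the new chain, and let $r_h=L^h/\sqrt N$. As before, $u_0\ge r_0/2$. Since $|f(m)|\ge|m|$, Jensen's inequality shows that $u_h$ is nondecreasing. The bounds $y-y^2/4\le\min\{1,y\}\le y$, applied to $y=L|m|$, give
$$u_{h+1}\ge Lu_h-\frac{L^2}4v_h,\qquad v_{h+1}\le L^2v_h+\frac1N.$$
Summing the second recursion gives $v_h\le\kappa r_h^2$. Since $LC+L^2\kappa/4=L^2C$, induction in the first gives $u_h\ge r_h/2-Cr_h^2$.

Let $k$ be the first index with $r_k>1/(4CL)$. Either $k=0$ or $r_k\le1/(4C)$, so $u_k\ge r_k/4>2c_L$. For $T=\lfloor\log_{L^2}N\rfloor$ we have $r_T>1/L>1/(4CL)$, and hence $k\le T$. Thus $u_h\ge2c_L$ for all $h\ge T$.

**Step 2: Bounding exploitability.** An agent who switches to action 1 at time $T$ gains
$$\sum_{T\le h<H}(u_h-c_L)\ge c_L(H-T)\ge c_L(H-\log_{L^2}N).\qquad ∎$$
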